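\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Hybrid Hopf Bifurcations: A Short Proof from the Mean Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the hybrid Hopf bifurcation theorem of L\'opez-Nieto, Lappicy, Vassena, Stuke, and Dai. The periodic orbits come from one application of the implicit function theorem. Their stability comes from the mean divergence of the original vector field, which we compute by hand from the fact that time derivatives of periodic functions have mean zero. The proof uses no normal form and applies to $C^3$ vector fields.
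\end{abstract}

\section{Introduction}\label{Sec:1}

A line of equilibria can change its normal stability through a pair of purely imaginary eigenvalues. This is the \emph{Hopf bifurcation without parameters} of Fiedler, Liebscher, and Alexander, and generically it creates no periodic orbits; see \cite{FLA00} and \cite[Chapter 5]{Li15}. L\'opez-Nieto, Lappicy, Vassena, Stuke, and Dai \cite{LLVSD} showed that periodic orbits do appear once a parameter $\mu$ replaces the line by a slow drift. They named this a \emph{hybrid Hopf bifurcation}.

A model in cylindrical coordinates is
\begin{equation}\label{Model}
\dot\varphi=\omega,\qquad \dot r=rz,\qquad \dot z=\xi(r^2-\mu),\qquad \xi\in\{-1,1\}.
\end{equation}
For $\mu>0$ the circle $r=\sqrt\mu$, $z=0$ is a periodic orbit, and two cases arise.
\begin{itemize}
\item In the \emph{hyperbolic} case $\xi=1$, the orbit is a saddle in the $(r,z)$-plane.
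\item In the \emph{elliptic} case $\xi=-1$, the orbit is a center in the $(r,z)$-plane. Its stability in a general system therefore depends on terms that are missing from \eqref{Model}.
\end{itemize}

The explicit stability criterion in the elliptic case is the hard part of \cite[Theorem 2.1]{LLVSD}. The proof given there, which is the only one we know, runs the normal form algorithm of \cite{Va89} to third order and carries the $\mu$-perturbation through it by computer algebra. It then applies averaging theory and expands the variational equation to second order.

We prove the theorem without normalizing any nonlinear term. The main point is that the leading approximation of the orbit, a uniformly traversed circle, already suffices to compute the stability coefficient in the given coordinates.

Section \ref{Sec:2} contains the theorem, the ideas of the proof, and their relation to earlier work. Section \ref{Sec:3} shows by an example that the ``only if'' parts of the stability criteria require a nonzero stability coefficient, a proviso left implicit in \cite{LLVSD}. The proof occupies Section \ref{Sec:4}.

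\section{Main result: hybrid Hopf bifurcations without normal forms}\label{Sec:2}

We study the ordinary differential equations (ODEs)
\begin{equation}\label{System}
\dot y=f^y(y,z;\mu),\qquad \dot z=f^z(y,z;\mu),
\end{equation}
for $X=(y,z)\in\mathbb R^2\times\mathbb R$ and $\mu\in\mathbb R$, where $F=(f^y,f^z)=(f^{y_1},f^{y_2},f^z)$ is of class $C^3$. The symbols $\dv_y$ and $\Delta_y$ stand for the divergence and the Laplacian in $y$. The hypotheses are those of \cite{LLVSD}.
\begin{itemize}
\item[\textbf{A1}] (\textbf{line of equilibria}). $F(0,z;0)=0$ for all $z$.
\item[\textbf{A2}] (\textbf{spectrum}). $\partial_XF(0,0;0)X=(-\omega y_2,\omega y_1,0)$ with $\omega>0$.
\item[\textbf{A3}] (\textbf{crossing}). $\partial_z\dv_yf^y(0,0;0)\neq0$.
\item[\textbf{A4}] (\textbf{nondegeneracy}). $\Delta_yf^z(0,0;0)\neq0$.
\item[\textbf{A5}] (\textbf{parallel drift}). $\partial_\mu f^z(0,0;0)\neq0$ and $\partial_\mu f^y(0,0;0)=0$.
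\end{itemize}
We also keep the names of the coefficients. With all derivatives taken at $(0,0;0)$, let
\begin{equation}\label{Coefficients}
\beta_2=\tfrac12\partial_z\dv_yf^y,\qquad \beta_5=\tfrac14\Delta_yf^z,\qquad \gamma_5=\partial_\mu f^z,\qquad \gamma_7=\partial_\mu\partial_zf^z,
\end{equation}
and let $\beta_3,\beta_6$ be the explicit expressions \eqref{RealFormulas} in Appendix \ref{Appendix}. By \textbf{A3}--\textbf{A5}, none of $\beta_2,\beta_5,\gamma_5$ vanishes. The \emph{discriminant} and the \emph{stability coefficient} are
\begin{equation}\label{XiS}
\xi:=\sign(\beta_2\beta_5)\in\{-1,1\},\qquad S:=2\beta_3\gamma_5^2-\beta_5\gamma_5\gamma_7+\beta_6\gamma_5^2.
\end{equation}

\begin{theorem}[Hybrid Hopf bifurcations; {\cite[Theorem 2.1]{LLVSD}}]\label{T:Main}
Assume \textbf{A1}--\textbf{A5}. For some $\mu_0>0$, the ODEs \eqref{System} have a $C^1$-branch of periodic solutions $(y(t;\mu),z(t;\mu))$, defined for all $0<|\mu|<\mu_0$ with
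\begin{equation}\label{Direction}
\sign(\mu)=-\sign(\beta_5\gamma_5).
\end{equation}
These solutions satisfy, uniformly in $t$,
\begin{equation}\label{Size}
y(t;\mu)=O\big(\sqrt{|\mu|}\big),\qquad z(t;\mu)=O(\mu)\qquad\text{as }\mu\to0,
\end{equation}
whereas no family of periodic solutions satisfies \eqref{Size} for the opposite sign of $\mu$. The minimal period is continuous in $\mu$ and tends to $2\pi/\omega$ as $\mu\to0$. The orbits on the branch are classified as follows.
\begin{itemize}
\item \textbf{Type-H}. For $\xi=1$, they are exponentially unstable, with an unstable manifold of dimension two.
\item \textbf{Type-ES}. For $\xi=-1$ and $S\neq0$, they are locally exponentially stable if and only if $S<0$.
\item \textbf{Type-EU}. For $\xi=-1$ and $S\neq0$, they are exponentially unstable, with an unstable manifold of dimension three, if and only if $S>0$.
\end{itemize}
More precisely, for $\xi=-1$ and any value of $S$, the nontrivial Floquet multipliers $\kappa_\pm$ are complex conjugate and
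\begin{equation}\label{Rate}
\log|\kappa_\pm|=\frac{\pi S}{\omega|\beta_5\gamma_5|}\,|\mu|+o(\mu).
\end{equation}
\end{theorem}

\begin{remark}[The case $S=0$]\label{R:Boundary}
The two equivalences are worded in \cite{LLVSD} without the proviso $S\neq0$. Read literally, they would exclude both types of behavior when $S=0$, and this is false; see Section \ref{Sec:3}. By \eqref{Rate}, they do hold without the proviso if one asks for attraction or repulsion at an exponential rate of at least $c|\mu|$, with $c>0$ independent of $\mu$.
\end{remark}

\textbf{Ideas of proof.} After rescaling, the return map of \eqref{System} is close to the identity, and its leading term can be read off from the quadratic terms of $F$. This yields the branch and settles the hyperbolic case. In the elliptic case the multipliers are conjugate. By Liouville's formula, stability is then decided by the time average $\mean{\dv F}$ over the orbit.

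This average is of order $\mu$. A direct evaluation would need the orbit to the same order, including its mean height $\mean z$. We use instead the identity
\begin{equation}\label{Dulac}
\mean{\dv F}=\mean{\dv F-\frac{\dd}{\dd t}\log|y|^2}.
\end{equation}
In the complex coordinate $w=y_1+iy_2$, the subtraction cancels the contribution of every monomial of degree one in $w$ in the $w$-equation, and the mean height disappears with it. Three unknown averages remain, and each follows from one integration by parts.

\textbf{Contributions and discussion.} The theorem and the formula for $S$ are due to \cite{LLVSD}. From that article we also take the scaling, the use of the angle as time, and the idea of applying Liouville's formula to a conjugate pair of multipliers. The other ingredients have the following origins.
\begin{enumerate}
\item The proof of Lemma \ref{L:Orbit} is the usual proof of the first-order averaging theorem, written out for our system; compare \cite[Chapter 6]{SVM07} and \cite[Lemma 1]{CaNo20}. Averaging at a zero-Hopf point without prior normalization is common in the study of specific systems; see for example \cite{EuLl14}.
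\item The identity \eqref{Dulac} is Dulac's classical device, with the weight $|y|^{-2}$. Powers of the radius are familiar integrating factors for the truncated fold-Hopf normal form; see \cite[Section 7.4]{GuHo83} and \cite[Section 8.5]{Ku98}. For relations between the divergence and Lyapunov coefficients in the plane, see \cite{GrLl15}.
\end{enumerate}
Our contribution is Lemma \ref{L:Divergence}, which applies this weight to the full, untransformed system. It makes both normal form lemmas \cite[Lemmas 4.1 and 4.3]{LLVSD} unnecessary, together with their thirteen coefficients and the second-order variational equation. It also shows that three derivatives of $F$ suffice, which is the number needed to define $S$.

\textbf{Further investigations.} The identity \eqref{Dulac} is exact. For smoother vector fields it is thus a natural starting point for computing the next stability coefficient when $S=0$. We do not pursue this here.

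\section{An example on the stability boundary}\label{Sec:3}

For $w=y_1+iy_2$ and $\sigma\in\{-1,1\}$, consider
\begin{equation}\label{Example}
\dot w=(i+z)w,\qquad \dot z=\mu-|w|^2+\sigma\mu^2z.
\end{equation}
Here \textbf{A1}--\textbf{A5} hold with $\omega=\beta_2=\gamma_5=1$, $\beta_5=-1$, and $\beta_3=\beta_6=\gamma_7=0$. Hence $\xi=-1$ and $S=0$. The branch is $(w,z)=(\sqrt\mu\,\e^{it},0)$ for $\mu>0$. The equations for $(|w|,z)$ decouple from the angle, and their linearization at $(\sqrt\mu,0)$ has determinant $2\mu$ and trace $\sigma\mu^2$. So the orbits are exponentially stable for $\sigma=-1$, and they are exponentially unstable with a three-dimensional unstable manifold for $\sigma=1$. This justifies Remark \ref{R:Boundary}. The predator-prey application \cite[Theorem 3.3]{LLVSD} rests on the strict inequality $S<0$ and is not affected.

\section{Proof of the main result}\label{Sec:4}

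We construct the orbits in Lemma \ref{L:Orbit}, compute their mean divergence in Lemma \ref{L:Divergence}, and then deduce Theorem \ref{T:Main}.

For a function $h$ along a solution of minimal period $p$, we write $\mean h:=\frac1p\int_0^ph\,\dd t$. The nontrivial Floquet multipliers $\kappa_\pm$ are the eigenvalues of the linearized return map. We use two textbook facts about them; see \cite[Chapters IV and IX]{Ha02}. The first is Liouville's formula,
\begin{equation}\label{Liouville}
\kappa_+\kappa_-=\exp\big(p\mean{\dv F}\big).
\end{equation}
The second concerns the case $|\kappa_\pm|\neq1$. If exactly $k$ of the two multipliers lie outside the unit circle, then the orbit is locally exponentially stable for $k=0$, and exponentially unstable with a $(k+1)$-dimensional unstable manifold for $k\geq1$.

We set $w:=y_1+iy_2$, $f:=f^{y_1}+if^{y_2}$, and $g:=f^z$, so that \eqref{System} becomes $\dot w=f$, $\dot z=g$. As usual, $\partial_w=\frac12(\partial_{y_1}-i\partial_{y_2})$ and $\partial_{\bw}=\frac12(\partial_{y_1}+i\partial_{y_2})$, and therefore
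\begin{equation}\label{Wirtinger}
\dv_yf^y=2\re\partial_wf,\qquad \Delta_y=4\partial_w\partial_{\bw}.
\end{equation}
\emph{Subscripts on $f$ and $g$ denote derivatives at $(0,0;0)$, so they are constants.} For example, $\beta_2=\re f_{wz}$ and $\beta_5=g_{w\bw}$. For $w,z=O(\eps)$ and $\mu=O(\eps^2)$, Taylor's formula and \textbf{A1}, \textbf{A2}, \textbf{A5} give
\begin{equation}\label{Taylor}
\begin{aligned}
f&=i\omega w+Q(w)+(f_{wz}w+f_{\bw z}\bw)z+O(\eps^3),\\
g&=\gamma_5\mu+\beta_5|w|^2+\re(g_{ww}w^2)+2\re(g_{wz}w)z+O(\eps^3),
\end{aligned}
\end{equation}
where $Q(w):=\frac12f_{ww}w^2+f_{w\bw}|w|^2+\frac12f_{\bw\bw}\bw^2$.

\begin{lemma}[Periodic orbits]\label{L:Orbit}
Let $\mu=-\beta_5\eps^2/\gamma_5$. For small $\eps>0$, the ODEs \eqref{System} have a periodic solution whose initial value and minimal period $p$ are $C^1$ in $\eps$, and
\begin{equation}\label{Orbit}
w(t)=\eps\e^{i\omega t}+O(\eps^2),\qquad z(t)=O(\eps^2),\qquad p=\frac{2\pi}{\omega}+O(\eps),
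\end{equation}
uniformly for $0\le t\le p$. Its nontrivial multipliers are
\begin{equation}\label{Multipliers}
\kappa_\pm=1\pm\frac{2\pi}{\omega}\sqrt{2\beta_2\beta_5}\;\eps+o(\eps).
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{L:Orbit}.}]
Put $w=\eps r\e^{i\varphi}$ and $z=\eps\zeta$, with $v:=(r,\zeta)$ near $v_0:=(1,0)$. Then $f-i\omega w$ and $g$ are $C^3$ functions of $(\varphi,v,\eps)$ of size $O(\eps^2)$. By Taylor's formula with integral remainder,
\[
a:=\eps^{-2}\e^{-i\varphi}(f-i\omega w)\qquad\text{and}\qquad b:=\eps^{-2}g
\]
extend to $C^1$ functions across $\eps=0$. At $\eps=0$ they are trigonometric polynomials in $\varphi$, and by \eqref{Taylor} their constant terms are $f_{wz}r\zeta$ and $\beta_5(r^2-1)$, respectively. The ODEs read
\[
\dot r=\eps\re a,\qquad \dot\zeta=\eps b,\qquad \dot\varphi=\omega+\eps r^{-1}\im a.
\]
For small $\eps$ we have $\dot\varphi>0$, and so $\dd v/\dd\varphi=\eps(\re a,b)/\dot\varphi$. The return map from $\varphi=0$ to $\varphi=2\pi$ is therefore
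\[
v\mapsto v+\eps D(v,\eps),\qquad D(v,\eps):=\int_0^{2\pi}\frac{(\re a,b)}{\dot\varphi}\,\dd\varphi,
\]
where we integrate along the solution that starts at $v$. The function $D$ is $C^1$ near $(v_0,0)$. At $\eps=0$ the solution is constant, and hence
\[
D(v,0)=\frac{2\pi}{\omega}\big(\beta_2r\zeta,\ \beta_5(r^2-1)\big),\qquad
\partial_vD(v_0,0)=\frac{2\pi}{\omega}\begin{pmatrix}0&\beta_2\\2\beta_5&0\end{pmatrix}.
\]
Since $D(v_0,0)=0$ and $\beta_2\beta_5\neq0$, the implicit function theorem gives a $C^1$ curve $v(\eps)=v_0+O(\eps)$ of zeros of $D$. These are fixed points of the return map. Along the corresponding periodic solutions, $v=v_0+O(\eps)$ and $\dot\varphi=\omega+O(\eps)$. The return time $p=\int_0^{2\pi}\dd\varphi/\dot\varphi$ is $C^1$ in $\eps$, and it is the minimal period because $w/|w|$ does not return earlier. This proves \eqref{Orbit}. Finally, $\kappa_\pm$ are the eigenvalues of $I+\eps\,\partial_vD(v(\eps),\eps)$, which gives \eqref{Multipliers}.
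\end{proof}

\begin{lemma}[Mean divergence]\label{L:Divergence}
Along the periodic solutions of Lemma \ref{L:Orbit},
\[
\mean{\dv F}=K\eps^2+\gamma_7\mu+o(\eps^2),
\]
where
\begin{equation}\label{K}
K:=\re f_{ww\bw}+g_{w\bw z}-\frac1\omega\im\Big((f_{ww}+2g_{wz})f_{w\bw}+\tfrac12f_{\bw z}g_{ww}\Big).
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{L:Divergence}.}]
By \eqref{Orbit}, for any fixed integers $j,k$, possibly negative,
\begin{equation}\label{Moments}
\mean{w^j\bw^k}=\eps^{j+k}\big(\delta_{jk}+O(\eps)\big),
\end{equation}
where $\delta_{jk}$ is the Kronecker symbol. We write $\simeq$ for equality up to $o(\eps^2)$.

\textbf{Step 1 (subtracting a logarithmic derivative):} The function $2\re(f/w)$ is the time derivative of $\log|w|^2$, so it has mean zero. Thus, by \eqref{Wirtinger},
\begin{equation}\label{Subtracted}
\mean{\dv F}=2\re\mean{\partial_wf-f/w}+\mean{\partial_zg}.
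\end{equation}
We may replace $f$ and $g$ on the right by their cubic Taylor polynomials. Indeed, on the orbit the remainders are $o(\eps^3)$, their first derivatives are $o(\eps^2)$, and $|w|\geq\eps/2$.

The operator $\partial_w-1/w$ acts on monomials by
\[
w^j\bw^kz^l\mu^m\ \longmapsto\ (j-1)\,w^{j-1}\bw^kz^l\mu^m=O(\eps^{j+k+2l+2m-1}).
\]
So only the monomials of $f$ with $j\neq1$ and $j+k+2l+2m\le3$ matter. As $1,\bw,z,\mu$ are absent from $f$, these are
\[
w^2,\quad \bw^2,\quad \bw z,\quad w^2\bw,\qquad\text{and}\qquad w^3,\quad \bw^3,\quad \bw\mu.
\]
The images of the last three have mean $O(\eps^3)$ by \eqref{Moments}. Hence
\begin{equation}\label{MeanF}
2\mean{\partial_wf-f/w}\simeq f_{ww}\mean w-f_{\bw\bw}\mean{\bw^2/w}-2f_{\bw z}\mean{z\bw/w}+f_{ww\bw}\eps^2.
\end{equation}
Next, $g_z=g_{zz}=0$ by \textbf{A1}, and $\mean{w^2}=O(\eps^3)$. Hence
\begin{equation}\label{MeanG}
\mean{\partial_zg}\simeq2\re\big(g_{wz}\mean w\big)+g_{w\bw z}\eps^2+\gamma_7\mu.
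\end{equation}

\textbf{Step 2 (three integrations by parts):} On the orbit we have $z=O(\eps^2)$ and $\gamma_5\mu+\beta_5|w|^2=O(\eps^3)$, so \eqref{Taylor} gives $\dot z=\re(g_{ww}w^2)+O(\eps^3)$ and
\begin{align*}
\frac{\dd}{\dd t}\,w&=i\omega w+Q+O(\eps^3),\\
\frac{\dd}{\dd t}\,\frac{\bw^2}{w}&=-3i\omega\,\frac{\bw^2}{w}+2\,\frac{\bw}{w}\,\overline Q-\frac{\bw^2}{w^2}\,Q+O(\eps^3),\\
\frac{\dd}{\dd t}\,\frac{z\bw}{w}&=-2i\omega\,\frac{z\bw}{w}+\frac{\bw}{w}\re(g_{ww}w^2)+O(\eps^3).
\end{align*}
The left-hand sides have mean zero. By \eqref{Moments}, among the terms $w^j\bw^k$ with $j+k=2$ on the right, only $|w|^2$ contributes to the mean at order $\eps^2$. Its coefficients in the three lines are $f_{w\bw}$, $\overline{f_{\bw\bw}}$, and $\frac12g_{ww}$. Therefore
\begin{equation}\label{ThreeMeans}
\mean w\simeq\frac{if_{w\bw}}{\omega}\,\eps^2,\qquad
\mean{\bw^2/w}\simeq\frac{\overline{f_{\bw\bw}}}{3i\omega}\,\eps^2,\qquad
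\mean{z\bw/w}\simeq\frac{g_{ww}}{4i\omega}\,\eps^2.
\end{equation}
Insert \eqref{ThreeMeans} into \eqref{MeanF} and \eqref{MeanG}, and these into \eqref{Subtracted}. The second mean produces an imaginary multiple of $|f_{\bw\bw}|^2$, which drops out of the real part. The remaining terms add up to $K\eps^2+\gamma_7\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Main}.}]
\textbf{Step 1 (branch and direction):} For small $\mu$ with the sign \eqref{Direction}, apply Lemma \ref{L:Orbit} with $\eps=\sqrt{-\gamma_5\mu/\beta_5}$. This gives the $C^1$-branch, the bounds \eqref{Size}, and the claims on the period.

Conversely, take any family of periodic solutions that satisfies \eqref{Size}. We use \eqref{Taylor} with $\eps=\sqrt{|\mu|}$. From $\mean{w\dot w}=0$ we get $\mean{w^2}=O(|\mu|^{3/2})$, and then
\[
0=\mean{\dot z}=\gamma_5\mu+\beta_5\mean{|w|^2}+O(|\mu|^{3/2}).
\]
For small $\mu\neq0$, this forces $\gamma_5\mu$ and $\beta_5$ to have opposite signs, which is \eqref{Direction}.

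\textbf{Step 2 (stability):} If $\xi=1$, then the square root in \eqref{Multipliers} is real and nonzero. Thus $|\kappa_-|<1<|\kappa_+|$ for small $\eps$, which is \textbf{Type-H}.

If $\xi=-1$, then the multipliers are nonreal by \eqref{Multipliers}. As eigenvalues of a real matrix, they are conjugate. Written in real coordinates, \eqref{K} reads $K=2\beta_3+\beta_6$; see Appendix \ref{Appendix}. So \eqref{Liouville} and Lemma \ref{L:Divergence} yield
\[
\log|\kappa_\pm|=\frac p2\mean{\dv F}
=\frac\pi\omega\Big(2\beta_3+\beta_6-\frac{\beta_5\gamma_7}{\gamma_5}\Big)\eps^2+o(\eps^2)
=\frac{\pi S}{\omega\gamma_5^2}\,\eps^2+o(\eps^2).
\]
Since $\eps^2=|\gamma_5\mu/\beta_5|$, this is \eqref{Rate}. For small $|\mu|$, both multipliers therefore lie inside the unit circle if $S<0$, and both lie outside if $S>0$. The two outcomes exclude each other, which proves the equivalences for \textbf{Type-ES} and \textbf{Type-EU}.
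\end{proof}

\appendix
\section{Formulas of the coefficients in real coordinates}\label{Appendix}

We recall $\beta_3$ and $\beta_6$ and check that $K=2\beta_3+\beta_6$. Write $f^1=f^{y_1}$, $f^2=f^{y_2}$, $g=f^z$, and $\Delta=\Delta_y$, and let the subscripts $1,2$ denote $\partial_{y_1},\partial_{y_2}$. Everything is evaluated at $(0,0;0)$. With the abbreviations
\begin{align*}
T_1&:=f^1_{12}\Delta f^1-f^2_{12}\Delta f^2+f^1_{22}f^2_{22}-f^1_{11}f^2_{11},\\
T_2&:=g_{2z}\Delta f^1-g_{1z}\Delta f^2,\\
T_3&:=(f^1_{2z}+f^2_{1z})(g_{11}-g_{22})-2(f^1_{1z}-f^2_{2z})g_{12},
\end{align*}
the coefficients listed in \cite[Appendix A]{LLVSD} are
\begin{equation}\label{RealFormulas}
\beta_3=\frac{\Delta\dv_yf^y}{16}+\frac{T_1}{16\omega}+\frac{T_3}{32\omega},\qquad
\beta_6=\frac{\partial_z\Delta g}{4}+\frac{T_2}{4\omega}-\frac{T_3}{8\omega}.
\end{equation}
By \eqref{Wirtinger}, we have $\re f_{ww\bw}=\frac18\Delta\dv_yf^y$ and $g_{w\bw z}=\frac14\partial_z\Delta g$. Moreover,
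\begin{gather*}
4f_{ww}=(f^1_{11}-f^1_{22}+2f^2_{12})+i(f^2_{11}-f^2_{22}-2f^1_{12}),\\
4f_{w\bw}=\Delta f^1+i\Delta f^2,\qquad 2f_{\bw z}=(f^1_{1z}-f^2_{2z})+i(f^1_{2z}+f^2_{1z}),\\
2g_{wz}=g_{1z}-ig_{2z},\qquad 4g_{ww}=g_{11}-g_{22}-2ig_{12}.
\end{gather*}
Multiplying out gives
\[
\im(f_{ww}f_{w\bw})=-\frac{T_1}{8},\qquad \im(g_{wz}f_{w\bw})=-\frac{T_2}{8},\qquad \im(f_{\bw z}g_{ww})=\frac{T_3}{8},
\]
and so \eqref{K} becomes
\[
K=\frac{\Delta\dv_yf^y}{8}+\frac{\partial_z\Delta g}{4}+\frac1\omega\Big(\frac{T_1}{8}+\frac{T_2}{4}-\frac{T_3}{16}\Big)=2\beta_3+\beta_6.
\]

\end{document}
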